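\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}

\title{Stability in Grinblat's problem on rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{$(n,v)$-multigraph} the edges have $n$ colours, and each colour forms a disjoint union of non-trivial cliques covering at least $v$ vertices. Munh\'a Correia and Sudakov confirmed, for large $n$, Grinblat's conjecture that $v=3n-2$ forces a rainbow matching of size $n$. They asked whether the extremal example is unique and what happens for smaller $v$. We answer these questions for large $n$. If an $(n,3n-3-k)$-multigraph has no rainbow matching of size $n$, then deleting at most $(3+o(1))k$ colours destroys all of its matchings of size $n$, rainbow or not. For $k\le n/100$ it suffices to delete $2k$ colours, which is best possible. In particular, Grinblat's bound $3n-2$ drops to $(8/3+o(1))n$ as soon as each colour contains a matching of size $n$.
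\end{abstract}

\section{Introduction}

A matching in an edge-coloured multigraph is \emph{rainbow} if no two of its edges have the same colour. Several central problems ask which conditions on the colour classes guarantee a large rainbow matching. The Ryser-Brualdi-Stein conjecture predicts one of size $n-1$ in every proper $n$-edge-colouring of $K_{n,n}$, and Montgomery \cite{Mon} proved this for large $n$. Aharoni and Berger \cite{AB} conjectured more generally that any $n$ matchings of size $n+1$ in a bipartite multigraph have a rainbow matching of size $n$. This is known asymptotically \cite{Pok,CPS}.

We study a problem of Grinblat \cite{G02}, which arose from algebras of sets and in which the matchings are replaced by unions of cliques. An \emph{$(n,v)$-multigraph} has $n$ colours on its edges, and each colour class is a disjoint union of non-trivial cliques covering at least $v$ vertices. Giving every colour the same $n-1$ disjoint triangles produces an $(n,3n-3)$-multigraph with no matching of size $n$. Grinblat conjectured that for $n\ge4$ one more vertex forces a rainbow matching of size $n$. He proved in \cite{G15} that $10n/3+O(\sqrt n)$ vertices suffice. This was improved to $16n/5+O(1)$ by Nivasch and Omri \cite{NO} and to $3n+O(\sqrt n)$ by Clemens, Ehrenm\"uller and Pokrovskiy \cite{CEP}. Munh\'a Correia and Sudakov \cite{CS} then proved the conjecture for all large $n$. Smaller values of $v$ are known to suffice when the edge-multiplicities are restricted \cite{CY,CPS}.

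Munh\'a Correia and Sudakov asked whether the $n-1$ triangles are the only extremal example, and how closely a multigraph must resemble them if $v$ is near $3n$ and there is no rainbow matching of size $n$. Our main result answers both questions for large $n$, with no restriction on the multiplicities.

\begin{thm}\label{main}
For every $\eps>0$ there is $n_0$ such that the following holds for all integers $n\ge n_0$ and $k\ge0$. If $G$ is an $(n,3n-3-k)$-multigraph with no rainbow matching of size $n$, then there is a set $D$ of at most $(3+\eps)k$ colours such that
\begin{enumerate}
\item[(a)] the edges whose colours are not in $D$ contain no matching of size $n$;
\item[(b)] there is a family of at most $n-1$ disjoint triangles such that every colour outside $D$ has at least $n-1-2k$ of them among its components.
\end{enumerate}
Moreover, if $k\le n/100$ then one can take $|D|\le 2k$.
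\end{thm}

For $k\le(1/3-\eps)n$ some colour lies outside $D$, and (a) gives the following.

\begin{cor}\label{cor83}
For every $\eps>0$ and all large $n$, every $(n,(8/3+\eps)n)$-multigraph in which each colour class contains a matching of size $n$ has a rainbow matching of size $n$.
\end{cor}

\noindent A union of disjoint non-trivial cliques on $3n-2$ vertices always has a matching of size $n$. So Corollary \ref{cor83} contains the theorem of \cite{CS}, which our proof does not use. For $k=0$, part (b) says that all colours share $n-1$ triangles, and (a) excludes any other edge.

\begin{cor}
For large $n$, the only $(n,3n-3)$-multigraph with no isolated vertices and no rainbow matching of size $n$ consists of $n-1$ disjoint triangles present in every colour.
\end{cor}

The bound $n-1-2k$ is attained when every colour consists of the same $n-1-2k$ triangles and $k$ copies of $K_5$. The bound $2k$ is also attained, by the following example based on the badges of Aharoni, Briggs, Kim and Kim \cite{ABKK}. Let $2k\le n$ and give every colour the same $n-1-k$ triangles and $k$ edges $x_iy_i$, all disjoint. Add two vertices $z,z'$. For each $i$ choose two colours, different for different $i$, and replace $x_iy_i$ by $x_iz,y_iz'$ in one of them and by $x_iz',y_iz$ in the other. Every matching of size $n$ contains one of these monochromatic pairs of edges, so it is not rainbow. On the other hand, each of the $2k$ modified colours has a matching of size $n$ and must belong to $D$. Taking $k=n/2$ also shows that $8/3$ cannot be replaced in Corollary \ref{cor83} by anything below $5/2$.

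Section 2 develops our tools and ends with an outline of the argument. Theorem \ref{main} is proved in Section 3, and Section 4 discusses what remains open.

\section{Preliminaries}

All multigraphs are finite. We write $c(e)$ for the colour of an edge $e$, and $V(F)$ and $C(F)$ for the vertices and colours of a set of edges $F$. A vertex not covered by a matching $M$ is \emph{exposed}. To \emph{flip} an $M$-alternating path $P$ is to replace $M$ by $M\triangle P$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\subsection{Alternating forests}

We use the structure behind Edmonds' matching algorithm.

\begin{defn}
Let $M$ be a matching in a graph $H$. An \emph{$M$-forest} in $H$ consists of a set $A\subseteq V(M)$ of \emph{inner} vertices and disjoint subsets of $V(H)\setminus A$, called \emph{blossoms}, with these properties.
\begin{itemize}
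\item Each blossom induces a factor-critical subgraph of $H$, and $M$ matches all but one of its vertices, the \emph{base}, inside it.
\item The bases are exactly the exposed vertices and the $M$-partners of the inner vertices.
\item Each inner vertex has a \emph{parent edge} in $H\setminus M$ going to a blossom. After the blossoms are contracted, the parent edges and the edges of $M$ at $A$ form a forest.
\end{itemize}
A \emph{tree} is the set of vertices of $H$ corresponding to a component of this forest. It contains exactly one exposed vertex, its \emph{root}. Vertices in blossoms are \emph{outer}. Vertices and edges of $M$ that lie in no tree are \emph{unreached}. A pair is \emph{violating} if it joins a blossom to another blossom or to an unreached vertex.
\end{defn}

The \emph{trivial} forest has no inner vertices and has the exposed vertices as its blossoms. The following facts are standard, the last being the Gallai-Edmonds theorem; see \cite{Edm} and \cite[Chapters 3 and 9]{LP}.

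\begin{lem}\label{edmonds}
Every $M$-forest in $H$ has the following properties.
\begin{enumerate}
\item[(i)] Each outer vertex $y$ is joined to its root by an even $M$-alternating path $P_y$ of $H$ inside its tree.
\item[(ii)] Let $xy$ be violating, with $y$ outer. If $x$ is unreached, then in $H+xy$ we can add $x$ to the tree of $y$ as an inner vertex and its partner as a blossom. If $x$ is in the tree of $y$, then we can merge the blossoms and inner vertices on the cycle closed by $xy$ into one blossom. If $x$ is in another tree, then $P_x$, $xy$ and $P_y$ form an augmenting path.
\item[(iii)] A graph on $V(H)$ with no violating edge has no matching larger than $M$.
\item[(iv)] If $H$ has no violating edge, then the outer vertices are those missed by some maximum matching of $H$. Moreover, for every maximum matching $M'$ of $H$, the same inner vertices and blossoms form an $M'$-forest, with suitable parent edges.
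\end{enumerate}
\end{lem}

\noindent In the first two cases of (ii) we say that the forest \emph{grows}. Each of them creates a new outer vertex.

Let $K$ be a disjoint union of non-trivial cliques on vertices of $H$. Call a blossom \emph{closed} if it is a union of components of $K$, \emph{missed} if it has three vertices and contains no edge of $K$, and \emph{violated} if it meets a violating edge of $K$. Denote the numbers of such blossoms by $\mathrm{cl}(K)$, $\mathrm{mi}(K)$ and $\mathrm{vi}(K)$.

\begin{lem}\label{count}
We have $|V(K)|\le 2|M|+\mathrm{cl}(K)-2\,\mathrm{mi}(K)+3\,\mathrm{vi}(K)$.
\end{lem}
\begin{proof}
Let $B$ be a blossom that is not violated. Every clique meeting $B$ lies in $B\cup A$. Let $\lambda_B$ be the number of these cliques that meet $A$, so that $\sum_B\lambda_B\le|A|$. Then $K$ covers at most $|B|-1+\lambda_B$ vertices of $B$, except that it covers one more if $B$ is closed. If $B$ is missed, it covers only $\lambda_B=|B|-1+\lambda_B-2$. A violated blossom, missed or not, has $(|B|-1)+3-2$ vertices. Now sum over the blossoms and use $2|M|=2|A|+|W|+\sum_B(|B|-1)$, where $W$ is the set of unreached vertices.
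\end{proof}

This already shows that (a) implies (b) in Theorem \ref{main}.

\begin{lem}\label{triangles}
Suppose that some colours of an $(n,3n-3-k)$-multigraph together contain no matching of size $n$. Then there is a family of at most $n-1$ disjoint triangles such that each of these colours has at least $n-1-2k$ of them among its components.
\end{lem}
\begin{proof}
Take a maximum matching $M$ in the union of these colours and grow the trivial forest until no edge is violating. At most $|M|\le n-1$ blossoms have size three. By Lemma \ref{count}, each of the colours has at least $3n-3-k-2|M|$ closed blossoms. A closed blossom either is a triangle of that colour, containing one edge of $M$, or contains at least two edges of $M$. So at least $2(3n-3-k-2|M|)-|M|\ge n-1-2k$ of them are triangles.
\end{proof}

\subsection{Switches and gadgets}\label{sec:switch}

In this subsection $\gamma>0$ is fixed, $n$ is large, and constants in $O(\cdot)$ depend only on $\gamma$. Let $G$ be an $(n,v)$-multigraph on the vertex set $V$, where
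$$(8/3+10\gamma)n\le v\le 3n.$$
Let $M$ be a rainbow matching of maximum size $m$, and assume that $m<n$. Put $U=V\setminus V(M)$, fix a colour $c_0\notin C(M)$, and write $e_d$ for the edge of $M$ of colour $d\in C(M)$. In each colour class $c$ fix a disjoint union $G_c$ of edges and triangles covering between $v$ and $v+3$ vertices.

A \emph{$c$-switch} at $e\in M$ is an edge of $G_c$ that is parallel to $e$ or joins an endpoint of $e$ to $U$. If there is one, we say that $c$ \emph{sees} $e$. Call $c$ \emph{loose} if $G_c$ has at least $\gamma n$ disjoint edges inside $U$. Note that $c_0$ is not loose. If $c$ is not loose, then at least $v-2m-3\gamma n\ge(2/3+7\gamma)n$ components of $G_c$ have exactly one vertex in $U$. They give a matching $L_c\subseteq G_c$ of at least this size between $U$ and $V(M)$. In particular,
\begin{equation}\label{sees}
\text{every colour that is not loose sees at least }(1/3+3\gamma)n\text{ edges of }M.
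\end{equation}
We first find a set of colours for which this can be doubled.

\begin{lem}\label{core}
There is a non-empty $R\subseteq C(M)$ such that each colour in $R$ sees at least $(2/3+4\gamma)n$ edges of $M$ whose colours are in $R$.
\end{lem}
\begin{proof}
Suppose not. Then $C(M)$ can be ordered so that each colour sees fewer than $(2/3+4\gamma)n$ edges whose colours do not precede it. Put $c_0$ last. Call a colour $c\in C(M)\cup\{c_0\}$ that is not loose \emph{horned} if $L_c$ covers both endpoints of at least $\gamma n$ edges of $M$, and \emph{plain} otherwise.

A plain colour $c$ sees at least $(2/3+6\gamma)n$ edges. So it sees a set $E_c$ of at least $\gamma n$ edges whose colours come more than $\gamma n$ places before $c$. For the horned colours, write each $e\in M$ as $x_ey_e$ and split $U$ at random into $U_1,U_2$. Let $E_c$ consist of the edges $e$ for which $L_c$ joins $x_e$ to $U_1$ and $y_e$ to $U_2$. By Chernoff's bound we can fix a split with $|E_c|\ge\gamma n/5$ for every horned $c$.

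Independently put each edge of $M$ into $S_1$ with probability $n^{-0.95}$, into $S_2$ with probability $n^{-0.9}$, and otherwise into neither. Let $S=S_1\cup S_2$. With high probability $|S_1|\le 2n^{0.05}$, every $E_c$ has at least three edges in $S_1$ and at least $\gamma n^{0.1}/10$ in $S_2$, and the following holds.
\begin{itemize}
\item[$(*)$] If $e,f\in S$ are distinct and $c,c'\in C(S)\cup\{c_0\}$ both differ from $c(f)$, then every $c$-switch at $e$ is disjoint from every $c'$-switch at $f$.
\end{itemize}
Indeed, the expected number of triples $(e,c,c')$ is $O(n^{0.3})$. For each triple at most eight edges $f$ could break $(*)$, and each lies in $S$ with conditional probability at most $2n^{-0.9}$.

We now choose edges $f_1,f_2,\dots$ with colours $c_1,c_2,\dots$, starting from $c_0$. If $c_i$ is loose, we stop. If it is horned, we take $f_{i+1}\in E_{c_i}\cap S_1$ different from $f_i$ and $f_{i-1}$. If it is plain, we take an edge $f_{i+1}\in E_{c_i}\cap S_2$ not chosen before. We also stop when an edge is chosen for the second time. There are at most $1/\gamma$ consecutive plain steps, so there are $O(n^{0.05})$ steps in all and the choices are always possible.

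For each step take a $c_i$-switch at $f_{i+1}$. If an edge $e$ was chosen twice, then both steps were horned, and we take one switch from $x_e$ to $U_1$ and the other from $y_e$ to $U_2$. No step goes from $c(e)$ to $e$, and no two steps go from $c(e)$ to $f$ and from $c(f)$ to $e$. Hence $(*)$ applies, in one of the two orders, to any two switches at different edges, and all the switches are disjoint. If we stopped at a loose colour, add an edge of that colour inside $U$ that avoids them. Replacing the chosen edges of $M$ by the new edges gives a rainbow matching with colour set $C(M)\cup\{c_0\}$, a contradiction.
\end{proof}

Let $X$ be the set of colours $d\in C(M)$ such that $e_d$ is seen by at least $n/3$ colours of $C(M)$. Put $r=|R|\ge2n/3$ and $x=|X\cap R|$. Double counting inside $R$ gives $2rn/3\le xr+(r-x)n/3$, and so
\begin{equation}\label{X}
|X|\ge \frac{rn}{3r-n}\ge \frac n2.
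\end{equation}
For $d\in X$, call a vertex set \emph{$d$-clean} if it is disjoint from $e_d$ and at least $(1/3-\gamma)n$ colours of $C(M)$ have a switch at $e_d$ avoiding it. The empty set is $d$-clean. Since a switch has at most one vertex outside $e_d$, all but at most $2+1/\gamma$ members of any family of disjoint sets are $d$-clean. The next lemma trades any colour that is not loose for a colour from a prescribed part of $X$.

\begin{lem}\label{chain}
Let $q\ge1$ and let $\Lambda\subseteq X$ have size at least $qn^{0.35}$. For $d\in\Lambda$ let $T_d$ be a $d$-clean set, with no vertex in more than $q$ of these sets. Let $c$ be a colour that is not loose and $Z$ a set of at most $n^{1/3}$ vertices. Then there are $d\in\Lambda$, distinct edges $f_1,f_2,f_3=e_d$ of $M$ not of colour $c$, and disjoint switches at $f_1,f_2,f_3$ of colours $c,c(f_1),c(f_2)$ respectively, such that $Z$, $T_d$ and the vertex set of these six edges are pairwise disjoint.
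\end{lem}
\begin{proof}
Let $\Gamma$ consist of the colours of $C(M)$ that have a switch at $e_d$ avoiding $T_d$ for at least $\gamma|\Lambda|$ colours $d\in\Lambda$. Double counting gives $|\Gamma|\ge(1/3-2\gamma)n$. By \eqref{sees}, $c$ sees at least $3\gamma n$ edges with colours in $R$. By Lemma \ref{core}, each colour of $R$ sees at least $2\gamma n$ edges with colours in $\Gamma$. So we can choose $f_1$, $f_2$ and $d$ in turn, with $c(f_1)\in R$ and $c(f_2)\in\Gamma$. At each step $O(n^{1/3})$ vertices must be avoided. Each of them excludes at most two options in the first two steps and at most $q+2$ in the last.
\end{proof}

We shall work with uncoloured \emph{virtual edges}. A virtual edge is either a pair of vertices of $V$, or a pendant edge $xx^*$ joining $x\in V$ to a new vertex $x^*$. It stands for a promise that, once its endpoints in $V$ are left free, we can make room for one more colour.

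\begin{defn}
Let $J$ be the set of endpoints in $V$ of a virtual edge. A \emph{$c$-gadget} for this edge is a pair $(N,N')$, where $N\subseteq M$ avoids $J$ and the colour $c$, and $N'$ is a rainbow matching of $G$ with
$$C(N')=C(N)\cup\{c\}\qquad\text{and}\qquad V(N')\subseteq V(N)\cup U\cup J.$$
Its \emph{support} is $V(N\cup N')\setminus J$. Given an $M$-forest, the virtual edge is \emph{$\ell$-free} if for every colour $c$ and every set $Z$ of at most $n^{1/3}-\ell$ vertices it has a $c$-gadget such that the support has size at most $\ell$ and avoids $Z$, and each unreached edge of $N$ meets at most one edge of $N'$.
\end{defn}

An $\ell$-free edge remains so when the forest grows. For loose $c$ we can always take $N=\emptyset$ and let $N'$ be one edge inside $U$. Call a pair \emph{heavy} if it is an edge of $G_d$ for at least $\sqrt n$ colours $d\in X$. Every heavy pair $J$ is $9$-free: apply Lemma \ref{chain} to these colours, with $T_d=\emptyset$ and with $J$ added to $Z$, and let $N'$ consist of the three switches and the pair $J$ in colour $d$.

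A \emph{mixed matching} is a matching made of virtual edges and of edges of $G$ with distinct colours.

\begin{lem}\label{realise}
Let $\ell=O(1)$. There is no mixed matching $M'$ of size $m+1$ such that $|M'\setminus M|=O(1)$ and all virtual edges of $M'$ are $\ell$-free.
\end{lem}
\begin{proof}
If $M'$ has a virtual edge, then it uses at most $m<n$ colours. Take an unused colour $c$ and a $c$-gadget $(N,N')$ for this edge whose support avoids $V(M\triangle M')$. Replace $N$ and the virtual edge by $N'$. After $O(1)$ repetitions we have a rainbow matching of size $m+1$.
\end{proof}

The main lemma of this section builds a forest out of free edges that a typical colour of $X$ hardly violates.

\begin{lem}\label{forest}
There are $\ell=O(1)$, a set $F$ of at most $2n$ virtual edges and an $M$-forest in $M\cup F$ with the following properties. Every tree has at most $\ell$ vertices, every edge of $F$ is $\ell$-free and lies inside a tree, and the average of $\mathrm{vi}(G_d)$ over $d\in X$ is at most $\gamma n$.
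\end{lem}
\begin{proof}
Start with $F=\emptyset$ and the trivial forest. Suppose that the first two properties hold for some $\ell\ge9$ but the third fails. We will create at least $\gamma n/16$ new outer vertices in $V(M)$, keeping the first two properties with $\ell$ replaced by a function of $\ell$. This can happen at most $32/\gamma$ times. Each edge added to $F$ will create an outer vertex in $V(M)$, so the lemma follows.

Call $x\in V(M)$ \emph{spread} if for at least $n^{0.9}$ colours $d\in X$ there is an edge $xy_d\in G_d$ that is not heavy, with $y_d$ outer and its tree $T_d$ being $d$-clean.

\begin{claim*}
If $x$ is spread, then $xx^*$ is $\ell'$-free, where $\ell'$ depends only on $\ell$.
\end{claim*}
\begin{proof}
Let $c$ be a colour that is not loose and let $Z$ be given. Add $x$ to $Z$, and also the endpoints of $e_c$ if $c\in C(M)$. Each tree is $T_d$ for at most $\ell\sqrt n$ colours $d$, so Lemma \ref{chain} applies with $q=\ell\sqrt n$. Put $f_1,f_2,f_3$ and the edges of $M$ on $P_{y_d}$ into $N$. Put the three switches and the edge $xy_d$ of colour $d$ into $N'$. The path $P_{y_d}$ has equally many virtual edges and edges of $M$, and we pair them up. For each of these virtual edges in turn, take a gadget for the colour of its partner, with support avoiding $Z$ and all vertices used so far, and add it to $(N,N')$. The result is a $c$-gadget for $xx^*$ whose size is bounded in terms of $\ell$. The edges of $P_{y_d}$ lie in a tree, so the condition on unreached edges holds.
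\end{proof}

Call a violating edge of $G_d$ \emph{usable} if it has the form $xy$, where $y$ is outer, $x\in V(M)$, and either $xy$ is heavy or $x$ is spread. We count the other violating edges over all $d\in X$. Fewer than $\sqrt n$ colours $d\in X$ have more than six edges of $G_d$ inside $U$, since otherwise Lemma \ref{chain} with $c=c_0$ would let us add one of these edges and enlarge $M$. Each $G_d$ has $O(1)$ edges at trees that are not $d$-clean. All the remaining unusable edges are accounted for by the vertices of $V(M)$ that are not spread, at most $2n^{0.9}$ for each. The total is $O(n^{1.9})$. By \eqref{X}, there is therefore $d\in X$ such that at least $\gamma n/2$ blossoms meet a usable edge of $G_d$.

Choose one usable edge $xy$ for each such blossom, and process these edges one at a time. If $xy$ is heavy and still violating, add it to $F$ and grow the forest. It cannot join two trees, because the resulting augmenting path would contradict Lemma \ref{realise}. If $xy$ is not heavy, then $x$ is spread. Now $x$ cannot be outer, because $P_x$ and $xx^*$ would give the same contradiction. If $x$ is still unreached, add $xx^*$ to $F$ and form a new tree on $x^*$, $x$ and the partner of $x$. Each old blossom adds at most two vertices to its tree, so throughout the process all trees have at most $3\ell$ vertices.

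If at least $\gamma n/4$ blossoms chose an edge to an unreached vertex, then at least $\gamma n/16$ edges of $M$ have entered the forest, as $G_d$ has maximum degree at most two. Otherwise at least $\gamma n/4$ old blossoms have been merged with another old blossom, and a blossom containing $j\ge2$ old ones has at least $j-1$ new outer vertices. In both cases there are at least $\gamma n/16$ new outer vertices in $V(M)$.
\end{proof}

\subsection{An outline of the proof}

Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{ABCHS} find rainbow augmenting paths by adding one violating edge from each unused colour in turn. If this process stops, then by Lemma \ref{edmonds}(iii) the colours that are left contain no larger matching. That is the conclusion we want, but we may have only one unused colour to start from.

We therefore borrow colours. Many roots of the forest in Lemma \ref{forest} lie in triangles, and most colours have an edge in most of these triangles. We take the colours that $M$ uses there and grow the forest with them. If an augmenting path appears, then the colours it releases can be put back into the triangles by Hall's theorem. The free edges ensure that few enough vertices are left to be made outer. This gives the bound $3k+o(n)$.

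For small $k$, this first bound shows that almost all the triangles have very high multiplicity, so their edges can be used without assigning colours to them. We then rebuild an optimal forest by an ear decomposition, using as few as possible of the edges whose colours might have to be deleted. This gives $2k$.

\section{Proof of Theorem \ref{main}}

We begin with the approximate bound.

\begin{prop}\label{approx}
Let $\gamma>0$, let $n$ be large and let $(8/3+10\gamma)n\le v\le3n$. If an $(n,v)$-multigraph has no rainbow matching of size $n$, then it has at least $3v-8n-13\gamma n$ colours that together contain no matching of size $n$.
\end{prop}
\begin{proof}
We use the notation of Section \ref{sec:switch}. Fix $F$, $\ell\ge9$ and the forest given by Lemma \ref{forest}. Unless we say otherwise, trees and unreached edges refer to this forest. Let $\kappa$ be the number of unreached edges of $M$, and $s$ the number of vertices that are not outer.

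\medskip\noindent\textbf{The triangles.}
Let $\cT_0$ be the family of blossoms of size three that meet $U$ and are components of $G_d$ for at least $\sqrt n$ colours $d\in X$. Each $T\in\cT_0$ contains one edge $e_T$ of $M$, and its three sides are heavy. Put $a=|\cT_0|$, and let $\mu$ be the average over $d\in X$ of the number of members of $\cT_0$ missed by $G_d$. Let $b$ count the blossoms that have size at least five, or have size three and avoid $U$.

The average of $\mathrm{cl}(G_d)$ is at most $a-\mu+b+2\sqrt n$. So Lemma \ref{count} gives
$$a+b-3\mu\ge v-2m-4\gamma n.$$
Each blossom counted by $b$ has at least three vertices in $V(M)$ and meets at least two edges of $M$. Hence $s\le 2m-2a-3b$ and $\kappa\le m-a-2b$. In particular $\kappa\le3m-v+4\gamma n\le n/3$.

Let $\cT_1$ consist of the members of $\cT_0$ that are missed by $G_d$ for at most $n/6$ colours $d\in X$. Then $|\cT_1|\ge a-6\mu$. An edge of $G_d$ inside $T\in\cT_1$ is a switch at $e_T$, so \eqref{X} shows that $c(e_T)\in X$. Below we choose $\cT\subseteq\cT_1$ with $|\cT|\ge|\cT_1|-\gamma n$. For any such family the preceding inequalities give
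\begin{align}
|\cT|-s&\ge 3(a+b)-6\mu-2m-\gamma n\ge 3v-8n-13\gamma n,\label{steps}\\
|\cT|-\kappa&\ge 2(a+b)-6\mu-m-\gamma n\ge 2v-5n-9\gamma n\ge(1/3+11\gamma)n.\label{hall}
\end{align}

\medskip\noindent\textbf{Colours that miss many triangles.}
Call a colour $c$ \emph{bad} if $G_c$ misses more than $n/6$ members of $\cT_1$, and put $h=\lceil1/\gamma\rceil$. A triangle is \emph{intact} in a matching if it consists of an edge of that matching and an exposed vertex. The following is a version of the horn argument of \cite{CS}.

\begin{claim*}
Let $M'$ be a matching of size $m$, possibly with virtual edges, in which all but $O(1)$ members of $\cT_1$ are intact. Given $h$ bad colours, we can turn $M'$ into a matching of size $m+1$ by removing at most three edges and adding at most two sides of triangles in $\cT_1$ and at most two edges with distinct given colours.
\end{claim*}
\begin{proof}
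Let $a'$ members of $\cT_1$ be intact, and let $M''$ consist of the $m-a'$ edges of $M'$ outside them. Split the vertices outside $V(M'')$ into \emph{parts}, namely these triangles and single vertices. Any one vertex of a triangular part can be made exposed by using the opposite side. So we are done if $G_c$ has an edge between two parts for a given colour $c$.

Assume that it has none, and let $G_c$ miss $j\ge n/6-O(1)$ of the triangular parts. At least $v-2(m-a')-3(a'-j)$ vertices of $G_c$ lie in single-vertex parts or in missed parts. They belong to different components of $G_c$, so $G_c$ matches them into $V(M'')$. This covers both endpoints of at least $v-3m+3j$ edges of $M''$. At most $j$ of these edges have both endpoints matched into the same part. Thus at least $v-3m+2j\ge9\gamma n$ edges of $M''$ have their endpoints joined by $G_c$ to two different parts.

Since $9\gamma nh>2m$, some edge $xy\in M''$ has this property for three given colours. Say the $i$th of them joins $x$ to the part $B_i$ and $y$ to the part $B_i'\ne B_i$. Then $B_i\ne B'_{i'}$ for some $i\ne i'$, as otherwise $B_1=B_2'=B_3=B_1'$. Replace $xy$ by the corresponding two edges.
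\end{proof}

It follows that only $O(1)$ edges of $M$ inside trees have bad colours. Otherwise we could take $h$ of them in different trees and flip $P_y$ for an outer endpoint $y$ of each. This releases $h$ bad colours, and the claim then contradicts Lemma \ref{realise}.

An \emph{exchange} for a colour $c$ is either an edge of $G_c$ inside $U$, or a $c$-switch together with the edge $e\in M$ that it replaces, where $e$ lies in a tree and $c(e)$ is not bad. By \eqref{sees} and $\kappa\le n/3$, every colour has an exchange avoiding any given $n^{1/3}$ vertices.

\medskip\noindent\textbf{Choosing $\cT$.}
Consider a colour $c$ and a virtual edge that belongs to $F$ or is a side of a member of $\cT_1$. Greedily choose $\lfloor n^{1/4}\rfloor$ $c$-gadgets for it, as in the definition of $\ell$-free, so that their supports are disjoint and no member of $\cT_1$ meets two supports. Choose $\lfloor n^{1/4}\rfloor$ exchanges for each colour in the same way.

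Form $\cT$ by discarding each member of $\cT_1$ independently with probability $\gamma/2$. In each of the $O(n^2)$ chosen families, the members avoid all triangles of $\cT$ independently, each with probability at least $(\gamma/2)^\ell$. Here a gadget avoids a set if its support does. By Chernoff's bound we can fix $\cT$ so that $|\cT|\ge|\cT_1|-\gamma n$ and at least $n^{1/5}$ members of each family avoid $\cT$. From now on, gadgets and exchanges can therefore be chosen to avoid $\cT$ and any $O(1)$ further vertices.

\medskip\noindent\textbf{Growing the forest.}
Let $C_{\cT}=\{c(e_T):T\in\cT\}$. As long as some colour of $C_{\cT}$ that we have not yet picked has a violating edge in $G$, pick that colour and grow the current forest with the edge. Suppose that no such edge ever joins two trees. Then we pick at most $s$ colours, and the rest of $C_{\cT}$ has no violating edge. The proposition follows from \eqref{steps} and Lemma \ref{edmonds}(iii).

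Otherwise we obtain an $M$-augmenting path $P$ inside two trees of the grown forest. Each of these contains only one of the original trees, so all but $O(1)$ vertices of $P$ are unreached in the original forest. The edges of $P\setminus M$ are $O(1)$ edges of $F$ together with edges of $G$ having distinct colours in $C_{\cT}$. We will construct a rainbow matching that uses all $m+1$ colours of $C^+=C(M)\cup\{c_0\}$, which is a contradiction.

If fewer than $h$ unreached edges of $M$ on $P$ have bad colours, let $P'=P$ and flip it. Otherwise let $P'$ be the initial segment of $P$ ending with the $h$th such edge, flip $P'$, and apply the claim with these $h$ colours, treating the added sides as virtual. In both cases we get a matching of size $m+1$. Let $\cT'$ consist of the members of $\cT$ untouched by these changes, so that $|\cT'|=|\cT|-O(1)$. Delete the edges $e_T$ with $T\in\cT'$, and regard any remaining $e_T$ with $T\in\cT$ as virtual. We now have a mixed matching of size $m+1-|\cT'|$ that avoids $\cT'$, has $O(1)$ virtual edges, and uses only colours from $C^+$.

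Next we remove the virtual edges one at a time. At each stage let $Z$ consist of the vertices of $P$ in the original trees, the vertices of all edges added or removed by the claim or by earlier gadgets and exchanges, and the vertices of the edges of $M$ having the colours of those added edges. Thus $|Z|=O(1)$. Take an unused colour $c\in C^+$; if there is none, we are done. Take a $c$-gadget $(N,N')$ for the virtual edge that avoids $Z$ and $\cT$. Each edge of $N$ either is still in our matching, or is an unreached edge of $P'$ whose colour is currently unused. Remove the virtual edge and the edges of the first kind, and add all edges of $N'$ that meet no edge of the second kind. The result is a mixed matching. Its size has not decreased, since each edge of the second kind meets at most one edge of $N'$.

The unused colours of $C^+$ are now colours in $C_{\cT}$, colours of unreached edges of $M$ on $P'$, and $O(1)$ others. By the choice of $P'$, only $O(1)$ of them are bad. Insert each of these by an exchange that avoids $Z$ and $\cT$. We arrive at a rainbow matching avoiding $\cT'$ for which the set $Y$ of unused colours of $C^+$ has three properties: $|Y|\le|\cT'|$, no colour of $Y$ is bad, and $|Y\setminus X|\le\kappa+O(1)$.

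Join $c\in Y$ to $T\in\cT'$ if $G_c$ has an edge inside $T$. Suppose that some $Y'\subseteq Y$ has fewer than $|Y'|$ neighbours. As its colours are not bad, $|Y'|>|\cT'|-n/6$. Some member of $\cT'$ is missed by all of $Y'$, so $|Y'\cap X|\le n/6$. Together these give $|\cT|-\kappa\le n/3+O(1)$, contrary to \eqref{hall}. By Hall's theorem the colours of $Y$ can be placed in distinct triangles of $\cT'$, which completes the construction.
\end{proof}

For the exact bound we need two lemmas about uncoloured simple graphs. A \emph{fractional matching} assigns non-negative weights to the edges, with total at most one at each vertex. We use Kotzig's theorem (see \cite{LP}): if a non-empty graph has a unique perfect matching, then some edge of that matching is a bridge.

\begin{lem}\label{unique}
If $M\ne\emptyset$ is the unique perfect matching of a graph, then every fractional matching that vanishes on $M$ has total weight at most $|M|-1$.
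\end{lem}
\begin{proof}
We use induction and may assume that the graph is connected. Delete a bridge $xy\in M$ and consider the component containing $x$. Without $x$, it has a unique perfect matching, of size $j$ say. The weight in this component is zero if $j=0$, and at most $(j-1)+1=j$ otherwise. Adding the same bound for $y$ gives $|M|-1$.
\end{proof}

\begin{lem}\label{ears}
Let $H$ have an $M$-forest with $|M|=m$ for which no edge of $H$ is violating. Let $Q\subseteq H$ be a disjoint union of edges and odd cycles with $q$ vertices. Then there is a graph $H'$ with $Q\subseteq H'\subseteq H$ and at most $6m-2q$ edges outside $Q$ that has an $M'$-forest with $|M'|=m$ and with the same inner vertices and blossoms.
\end{lem}
\begin{proof}
Call a cycle of $Q$ \emph{intact} in a matching if one of its vertices is exposed and the others are matched along the cycle. If $Q$ has $b$ cycles, then a maximum matching of $Q$ has size $(q-b)/2$ and all cycles are intact in it. While the size is below $m$, take the forest whose blossoms are the intact cycles and the other exposed vertices, and grow it in $H$. By Lemma \ref{edmonds} we find an augmenting path inside two trees, which spoils at most two intact cycles. So some maximum matching of $H$ has $b'\ge b-(2m-q+b)=q-2m$ intact cycles. Among the maximum matchings in which these $b'$ cycles are intact, let $M'$ have the most edges in $Q$. By Lemma \ref{edmonds}(iv), the given inner vertices and blossoms form an $M'$-forest, and each of the $b'$ cycles lies in a blossom and contains its base.

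Give weight $1$ to the isolated edges of $Q$ and $1/2$ to the edges of its cycles. This is a fractional matching of weight $q/2$. Let an edge of $Q$ \emph{cost} its weight, and let any other edge cost $1$. It suffices to find $H'$ of total cost at most $3m-3b'/2$, since it then has at most $3m-3b'/2-q/2\le6m-2q$ edges outside $Q$.

Put $Q$, $M'$ and the parent edges into $H'$. The edges between unreached vertices cost at most $2$ per unreached edge of $M'$. The edges at an inner vertex cost at most $3$. It remains to make each blossom $B$ factor-critical in $H'$ at a cost of $3$ per edge of $M'$ inside it, saving $3/2$ if $B$ contains one of the $b'$ cycles.

Let $S$ be the vertex set of that cycle if there is one, and let $S$ consist of the base of $B$ otherwise. A cycle of length $2j+1$ costs $j+1/2\le3j-3/2$, as required. Suppose that $S\ne B$. Then $B\setminus S$ contains an $M'$-alternating path $p_1\dots p_{2j}$ that starts and ends with edges of $M'$ and whose ends both have neighbours in $S$. Indeed, take $p\in B\setminus S$ with a neighbour in $S$. As $H[B]$ is factor-critical, it has an even alternating path from the base to $p$, and we can use the part after its last visit to $S$.

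Take a shortest such path and let $I$ be its vertex set. No $p_i$ with $1<i<2j$ has a neighbour in $S$, since $p_1\dots p_i$ or $p_i\dots p_{2j}$ would then be a shorter one. Add the path to $H'$, together with one edge from each end to $S$, chosen in $Q$ if possible. This is an odd ear, so $H'[S\cup I]$ is factor-critical. The edges between $I$ and $S$ cost at most $1$ at each end. If the path contains an edge of $Q$, then the edges inside $I$ cost at most $(2j-2)+j$. If it does not, then by the choice of $M'$ the graph $M'[I]\cup Q[I]$ has only one perfect matching. By Lemma \ref{unique}, the edges inside $I$ then cost at most $(2j-1)+(j-1)$. Either way the step costs at most $3j$. Replace $S$ by $S\cup I$ and repeat.
\end{proof}

\begin{prop}\label{exact}
Let $n$ be large and $0\le k\le n/100$. If an $(n,3n-3-k)$-multigraph $G$ has no rainbow matching of size $n$, then deleting at most $2k$ suitable colours leaves no matching of size $n$.
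\end{prop}
\begin{proof}
Let $V$ be the vertex set of $G$ and $v=3n-3-k$. Call a pair \emph{popular} if it appears in at least $0.51n$ colours. An \emph{admissible graph} is a simple graph on $V$ in which each edge that is not popular is assigned a colour that it has in $G$, with no colour assigned twice. The first claim follows the final switching argument of \cite{CS}.

\begin{claim*}
No admissible graph has a matching of size $n$.
\end{claim*}
\begin{proof}
Otherwise there is a matching of size $n$ made of uncoloured popular pairs and edges of $G$ with distinct colours. Choose one with the fewest uncoloured pairs. It has an uncoloured pair $e$ and an unused colour $c$. No edge of colour $c$ is disjoint from the matching, since it could replace $e$. So the at least $n-3-k$ exposed vertices of colour class $c$ lie in different cliques, and they are joined in colour $c$ to more than $0.49n$ edges of the matching. One of these edges, $f$, is uncoloured or has a colour that appears on $e$. Replace $f$ by the edge of colour $c$, and in the second case give the colour of $f$ to $e$. This lowers the number of uncoloured pairs.
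\end{proof}

Proposition \ref{approx} with $\gamma=10^{-4}$ gives at least $0.96n$ colours to which Lemma \ref{triangles} applies. Let $\cT$ consist of the triangles from that lemma whose sides are all popular, and put $u=n-1-|\cT|$. Any other triangle is a component in at most a fraction $0.51/0.96=17/32$ of these colours. Averaging gives $n-1-2k\le n-1-u+17u/32$, and so $u\le13k/3$.

Choose an admissible graph $H$, a matching $M$ in it and an $M$-forest in $H$, first maximising $m=|M|$ and then the number of outer vertices. We have $m\le n-1$, and we may assume that $H$ contains the triangles of $\cT$. By Lemma \ref{edmonds}(ii), for any such optimal choice no edge of $H$ is violating, and every colour that has a violating edge is assigned to an edge of $H$. Let $D$ be the set of colours that have a violating edge. By Lemma \ref{edmonds}(iii), it suffices to prove that $|D|\le2k$.

Apply Lemma \ref{ears} with $Q$ the union of the triangles of $\cT$, and replace $H$ by the resulting graph. The choice is still optimal and $D$ is unchanged, but now at most $6m-6|\cT|\le6u\le26k$ colours are assigned in $H$. We next find a better $Q$. This is a rainbow fractional matching problem of the kind studied in \cite{AHJ}, and we solve it directly.

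\begin{claim*}
There is an admissible disjoint union $Q$ of edges and odd cycles that has at least $v$ vertices and uses none of the colours assigned in $H$.
\end{claim*}
\begin{proof}
Start with the triangles of $\cT$. Suppose that $|V(Q)|<v$, and let $N$ be the matching formed by the isolated edges of $Q$. On the vertices outside the cycles of $Q$, we grow an $N$-forest with single-vertex blossoms, starting from the trivial one. Let $O$ and $A$ be its outer and inner vertices, so that $|V\setminus O|=|V(Q)|-|A|$. Take a colour not used in $H$, $Q$ or this forest. If all its edges at $O$ went to $A$, then each of its cliques meeting $O$ would have just one vertex there and also a vertex in $A$. The colour would then cover at most $|V(Q)|<v$ vertices. So it has an edge $xy$ with $y\in O$ and $x\notin A$.

If $x$ is on an unreached edge of $N$, we grow the forest and continue. Otherwise we enlarge $Q$.
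\begin{itemize}
\item If $x$ is in another tree, flip the augmenting path.
\item If $x$ is in the tree of $y$, then $xy$ closes an odd cycle. Flip the path from the root to this cycle and make the cycle a component of $Q$.
\item If $x$ is on a cycle of $Q$, flip $P_y$, add $xy$, and replace the cycle by a perfect matching of its other vertices.
\end{itemize}
Each enlargement increases $|V(Q)|$, so at most $3u-k\le12k$ are needed. Each adds at most four vertices to the part of $Q$ outside the surviving triangles of $\cT$. Hence $Q$ always uses at most $48k$ colours, and the forest uses at most $|N|\le24k$ more. Since $26k+48k+24k<n$, a new colour is always available.
\end{proof}

The graph $H\cup Q$ is admissible, where a common edge keeps its colour from $Q$. By optimality it has no violating edge. Apply Lemma \ref{ears} to $H\cup Q$ and $Q$. The resulting graph $H'$ is again optimal and has the same violating pairs, so every colour of $D$ is assigned to an edge of $H'$. The colours of $D$ are all assigned in $H$, so none of them is used in $Q$. Therefore $|D|\le 6m-2v\le2k$.
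\end{proof}

The two propositions combine to give the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{triangles} it is enough to prove (a). For $k\le n/100$ use Proposition \ref{exact}. Let $k>n/100$ and $\gamma=\eps/10^4$, so that $\eps k\ge100\gamma n$. If $3n-3-k\ge(8/3+10\gamma)n$, then Proposition \ref{approx} gives $D$ with $|D|\le3k+9+13\gamma n\le(3+\eps)k$. Otherwise $n<3k+9+30\gamma n\le(3+\eps)k$, and we let $D$ contain every colour.
\end{proof}

\section{Concluding remarks}

We have determined the number of colours that must be deleted only for $k\le n/100$. It is natural to conjecture that $2k+O(1)$ colours suffice for every $k$. This would replace $8/3$ in Corollary \ref{cor83} by the optimal constant $5/2$, and we have not been able to prove it. The question contains a well-known one. Given $n$ matchings of size $s\le n$, add the same $n-s$ new triangles to each of them. The result is an $(n,3n-s)$-multigraph in which each colour has a matching of size $n$. It has a rainbow matching of size $n$ exactly when the original matchings have one of size $s$. So Corollary \ref{cor83} with a constant $\alpha$ in place of $8/3$ would imply that any $(1/(3-\alpha)+o(1))s$ matchings of size $s$ have a rainbow matching of size $s$. Our constant corresponds to the bounds $3s-2$ and $3s-3$ of \cite{ABCHS,ABKK}. The constant $5/2$ corresponds to the value $2s$, conjectured in \cite{ABCHS} following Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS}.

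Our arguments also need $n$ to be large. It would be interesting to find all $n$ for which the $n-1$ triangles are the only extremal example.

\end{document}
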